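\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.75cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,thmtools,thm-restate,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\declaretheorem[name=Theorem,numberwithin=section]{theorem}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}
\declaretheorem[name=Corollary,sibling=theorem]{corollary}
\declaretheorem[name=Definition,sibling=theorem]{definition}
\newtheorem{example}{Example}

\let\le\leqslant
\let\ge\geqslant
\newcommand{\M}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}

\title{A short proof of the embracing exchange bounds\\ for oriented matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of B\'erczi, Knauer, Montejano, and
N\'ador, which compares the embracing exchange distance in an oriented
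matroid of rank $r$ with the distance in an oriented matroid polyhedron,
up to a factor $r$. The proof uses only basis exchange and circuit
elimination. A single pivot rule yields both the upper bound and the
equality in the nondegenerate case. It also shows that for distant
vertices the factor can be lowered to about $(r+1)/2$.
\end{abstract}

\section{Introduction}

Caoduro, Khodamoradi, Paat, and Shepherd asked how many vertex exchanges
are needed to pass between two simplices containing the origin, if every
simplex on the way has to contain it as well. B\'erczi and
N\'ador~\cite{BN25} recorded this question and carried it over to oriented
matroids.

Fix an oriented matroid $\M=(E,\cC)$ and an element $e$, and write
$\cC_e^+$ for the set of positive circuits containing $e$. Given a basis
$B$ and $f\notin B$, let $C(B,f)$ be the circuit in $B\cup\{f\}$ that is
positive on $f$. A basis $B$ avoiding $e$ is \emph{$e$-embracing} if
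$C(B,e)\in\cC_e^+$. The \emph{$e$-embracing distance} $d_e(B,B')$ counts
the fewest single-element exchanges that lead from $B$ to $B'$ through
$e$-embracing bases.

It was conjectured in~\cite{BN25} that $d_e$ never exceeds the rank.
B\'erczi, Knauer, Montejano, and N\'ador~\cite{BKMN26} refuted this and
proved a quasi-polynomial upper bound. Both results come from comparing
$d_e$ with the distance $d_G$ in the graph $G=G(P_{\M^*,e})$ of an oriented
matroid polyhedron, whose vertex set is $\cC_e^+$; see
Definition~\ref{def:graph}. This comparison is their main theorem, and our
purpose is to give it a simpler proof:

\begin{restatable}[{\cite[Theorem~1.3]{BKMN26}}]{theorem}{main}
\label{thm:main}
Let $B$ and $B'$ be $e$-embracing bases of an oriented matroid of rank
$r\ge1$, and put $X=C(B,e)$ and $Y=C(B',e)$.
\begin{enumerate}[label=(\alph*)]
\item If $X=Y$, then $d_e(B,B')=|B\setminus B'|$.
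\item If $X\neq Y$, then $d_G(X,Y)\le d_e(B,B')\le r\,d_G(X,Y)$.
\item If every circuit in $\cC_e^+$ has $r+1$ elements, then
$d_e(B,B')=d_G(X,Y)$.
\end{enumerate}
\end{restatable}

To cross an edge $XY$ of $G$, we insert any missing element of
$Y\setminus\{e\}$ into the basis. We remove an element outside $X\cup Y$ if
possible, and an element outside $Y$ otherwise. In the first case we stay
at $X$, and a short induction shows that in the second we arrive at $Y$.

Counting these exchanges along two edges at a time roughly halves the upper
bound when the rank and the distance are large:

\begin{restatable}{corollary}{half}
\label{cor:half}
In the setting of Theorem~\ref{thm:main}, if $d_G(X,Y)=k$, then
$d_e(B,B')\le (r+1)\lfloor k/2\rfloor+r$.
\end{restatable}

For adjacent vertices the factor $r$ cannot be improved
(Example~\ref{ex:tight}). In particular, the lower bound in~(b) is not
always an equality, a possibility raised in~\cite{BKMN26}.

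\paragraph{Relation to previous work.}
The only earlier proof of Theorem~\ref{thm:main} that we know is the one
in~\cite{BKMN26}. It first describes the mixed circuits in the union of two
adjacent vertices, by a minimal choice and two eliminations (Lemma~2.4 and
Claim~2.5 there). To cross an edge, it constructs an auxiliary independent
set, augments it to a basis, walks to that basis in a contraction, and
finds the last exchange by a further elimination. Part~(c) rests on a
separate lemma (Lemma~2.6 there). Our Lemmas~\ref{lem:sign}
and~\ref{lem:pivot} replace all of these steps and use one elimination
between them. The gain comes from a one-sided statement about signs, which
is implicit in the conclusions of~\cite{BKMN26} but can serve directly as
an induction hypothesis.

From~\cite{BKMN26} we keep the idea of shrinking the negative part of a
circuit by elimination, the proof of~(a), and the final count in~(b). Our
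Lemma~\ref{lem:converse} is their Lemma~2.2, proved by their elimination
but without the case distinction. Inserting the target circuit first and
the rest of the target basis afterwards is the strategy used for digraphs
in~\cite{BN25}. Pivots guided by the support of a target are also familiar
from degenerate linear programs; see Kukharenko and Sanit\`a~\cite{KS23}
and Black, Kafer, and Sanit\`a~\cite{BKS26}. Those arguments rely on linear
algebra over the reals.

\section{General bounds}

Our terminology follows~\cite{BLSWZ99}. We write $W^+$ and $W^-$ for the
positive and negative parts of a circuit $W$, and in set-theoretic
expressions $W$ stands for its support. We abbreviate $S\cup\{f\}$ and
$S\setminus\{f\}$ to $S+f$ and $S-f$. The graph $G$ is given as follows.

\begin{definition}[{\cite[Definition~2.1]{BKMN26}}]\label{def:graph}
The vertices of $G$ are the circuits in $\cC_e^+$. Two distinct vertices
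$X,Y$ are adjacent if $X\cup Y$ contains no third positive circuit.
\end{definition}

We allow distances to be infinite, so the connectivity of $G$ is not
needed.

If $B$ is a basis and $f\notin B$, then $\pm C(B,f)$ are the only circuits
in $B+f$, and $B-g+f$ is a basis for every $g\in C(B,f)-f$. We call $B$ a
\emph{basis of the vertex $X$} if $X-e\subseteq B$, or equivalently, if $B$
is $e$-embracing with $C(B,e)=X$. Every vertex $X$ has a basis, since $X-e$
is independent.

We use the circuit elimination axiom in its strong
form~\cite[Theorem~3.2.5]{BLSWZ99}: if two circuits $U,V$ have opposite
nonzero signs at $h$, and $f\in U^+\setminus V^-$, then there is a circuit
$W$ with
\[
f\in W^+\subseteq(U^+\cup V^+)-h
\qquad\text{and}\qquad
W^-\subseteq(U^-\cup V^-)-h.
\]
We say that $W$ arises by \emph{eliminating $h$ between $U$ and $V$,
keeping $f$}.

\begin{lemma}\label{lem:sign}
Let $X,Y$ be adjacent and let $W\subseteq X\cup Y$ be a circuit. If $W^+$
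contains some $f\in Y\setminus X$, then $Y\setminus X\subseteq W^+$.
\end{lemma}

\begin{proof}
We use induction on $|W^-|$. If $W$ is positive, then $W=Y$ by adjacency,
as $f\notin X$. Otherwise pick $h\in W^-$, and put $Z=X$ if $h\in X$ and
$Z=Y$ if not. Eliminating $h$ between $W$ and $Z$, keeping $f$, gives a
circuit $U\subseteq X\cup Y$ with $f\in U^+$ and $U^-\subseteq W^--h$. By
induction,
\[
Y\setminus X\subseteq U^+\subseteq (W^+\cup Z)-h.
\]
In particular $h\notin Y\setminus X$. Hence $h\in X$ and $Z=X$, and the
same inclusion gives $Y\setminus X\subseteq W^+$.
\end{proof}

This justifies the pivot rule from the introduction:

\begin{lemma}\label{lem:pivot}
Let $X,Y$ be adjacent, let $B$ be a basis of $X$, and let
$f\in Y\setminus(B+e)$. Then there is $g\in B\setminus Y$ such that $B-g+f$
is a basis of $X$ or of $Y$.
\end{lemma}

\begin{proof}
Let $W=C(B,f)$. If some $g\in W$ lies outside $X\cup Y$, then $B-g+f$ is a
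basis that still contains $X-e$. Otherwise, as $f\in Y\setminus X$,
Lemma~\ref{lem:sign} gives $Y\subseteq X\cup W\subseteq B+e+f$. Since
$e\notin W$ and $Y-e$ is independent, there is $g\in W\setminus Y$. Then
$B-g+f$ is a basis containing $Y-e$.
\end{proof}

For the lower bound we need a converse:

\begin{lemma}\label{lem:converse}
If $B$ and $B-g+f$ are bases of distinct vertices $X$ and $Y$,
respectively, then $X$ and $Y$ are adjacent.
\end{lemma}

\begin{proof}
Since $X\cup Y\subseteq B+e+f$, every circuit in $X\cup Y$ other than
$\pm X$ contains $f$. Thus, if $Z\subseteq X\cup Y$ were a third positive
circuit, we could eliminate $f$ between $Y$ and $-Z$, keeping an element of
$Y\setminus Z$. The resulting circuit $W\subseteq X\cup Y$ avoids $f$ and
has a positive element, so $W=X$. But then $X=W^+\subseteq Y$, which is
impossible for distinct positive circuits.
\end{proof}

The theorem now follows by counting exchanges.

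\main*

\begin{proof}
If $X=Y$, then $X-e\subseteq B\cap B'$. Basis exchange leads from $B$ to
$B'$ in $|B\setminus B'|$ steps without removing an element of $B\cap B'$,
and hence through bases of $X$. No sequence is shorter, which proves~(a).

By Lemma~\ref{lem:converse}, an exchange between $e$-embracing bases either
fixes the vertex or moves it along an edge. Hence $d_G(X,Y)\le d_e(B,B')$.

For the upper bounds in (b) and (c), choose a basis of each inner vertex of
a shortest path from $X$ to $Y$. By the triangle inequality, it suffices to
treat adjacent $X$ and $Y$. No basis of $X$ contains $Y-e$, so starting
from $B$ we can apply Lemma~\ref{lem:pivot} for as long as we are at a
basis of $X$. Each exchange inserts an element of $Y-e$ and removes none.
We therefore reach a basis $A$ of $Y$ within $|Y-e|$ exchanges, and (a)
gives
\[
d_e(B,B')\le |Y-e|+|A\setminus B'|\le |A|=r.
\]
Under the hypothesis of (c), every vertex has exactly one basis. So the
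first exchange already leads from $B$ to $B'$, and each edge costs one
step.
\end{proof}

\half*

\begin{proof}
The procedure above crosses an edge $UV$, from any basis of $U$ to some
basis of $V$, in at most $|V\setminus U|$ exchanges. The last of them joins
a basis of $U$ to a basis of $V$, so $|U\cup V|\le r+2$. Two consecutive
edges $TU$ and $UV$ thus cost at most
\[
|U\setminus T|+|V\setminus U|\le|U-e|+|V\setminus U|=|U\cup V|-1\le r+1
\]
exchanges. After $\lfloor k/2\rfloor$ such pairs of edges on a shortest
path, we are at a basis of $Y$ or of a neighbor of $Y$. By
Theorem~\ref{thm:main}, at most $r$ further exchanges lead to $B'$.
\end{proof}

\section{Graphic oriented matroids}

The upper bound in Theorem~\ref{thm:main}(b) is attained in every rank by
the oriented matroid of a digraph. There the positive circuits are the
directed cycles and, if the digraph is connected, the bases are the
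spanning trees. We raise the rank by adding parallel pairs, as is done for
the counterexamples in~\cite{BKMN26}.

\begin{example}\label{ex:tight}
Take vertices $s,v_1,\dots,v_r$, two parallel arcs $a_i,a_i'$ from $s$ to
each $v_i$, and the arc $e=v_1s$. The only directed cycles are
$X=\{e,a_1\}$ and $Y=\{e,a_1'\}$, so $d_G(X,Y)=1$. The spanning trees
$B=\{a_1,\dots,a_r\}$ and $B'=\{a_1',\dots,a_r'\}$ are disjoint bases of
$X$ and $Y$. Hence $d_e(B,B')\ge r$, and equality holds by
Theorem~\ref{thm:main}.
\end{example}

\end{document}
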